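\documentclass[leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\an}{\mathrm{an}}

\begin{document}
\title{Non-representable group spaces in characteristic zero}
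\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth separated group algebraic space with connected fibers over a normal complex surface which is not a scheme. We also show that no such example over a normal complex variety has affine generic fiber.
\end{abstract}

\section{Introduction}

We study the question of when a group algebraic space is a scheme. Let $S$ be a noetherian scheme. By a \emph{group space} over $S$ we always mean a group algebraic space over $S$ which is smooth, separated and of finite type and has connected fibers.

A group space is a scheme if $S$ is the spectrum of a field or of a discrete valuation ring, or if it is proper over $S$. In \cite[X.14]{Raynaud}, Raynaud gave a group space which is not a scheme. It is the quotient of $\Ga^2$ by a closed \'etale subgroup over the affine plane in characteristic $2$. Vector groups in characteristic zero have no torsion, so this leaves the question whether every group space in characteristic zero is a scheme. Our main result is a negative answer:

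\begin{theorem}[cf.\ Theorem \ref{MainThm}] \label{IntroMain}
There exist a normal affine surface $S$ over $\BC$, a closed point $s\in S$ and a commutative group space $G$ over $S$ with the following properties: Over $S\smallsetminus\{s\}$ it is an abelian scheme, its fiber $G_s$ is isomorphic to $\Ga^2$, and no point of $G_s$ has an open neighborhood in $G$ which is a scheme.
\end{theorem}

Examples with affine fibers, such as Raynaud's, do not occur in this setting:

\begin{theorem}[cf.\ Theorem \ref{AffineThm}] \label{IntroAffine}
Every group space with affine generic fiber over a normal complex variety is a scheme, and is quasi-affine over the base.
\end{theorem}

The criteria for representability mentioned above are due to Artin \cite{ArtinI}, Anantharaman \cite{Anantharaman} and Raynaud (see \cite[I.1.9]{FC}). The relation of the question to birational group laws is treated in \cite[6.6]{BLR} and by Edixhoven and Romagny in \cite[Section 3]{ER}. As far as we know, no counterexample in characteristic zero was previously known. The question also arises for N\'eron models over bases of higher dimension, which are defined as algebraic spaces, see \cite{Holmes}. For the N\'eron model attached to a projective Lagrangian fibration without nowhere reduced fibers, Kim proved in \cite{Kim} that the identity component is a quasi-projective scheme.

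The surface in Theorem \ref{IntroMain} is a cone over a compact Shimura curve. We pull back the universal abelian surface to the resolution of this cone and dilate it along the exceptional curve. By means of the logarithm, the resulting group scheme becomes constant on the formal neighborhood of that curve, so that Artin's theorem on contractions allows us to descend it to the cone. That contractions can lead out of the category of schemes is familiar from the examples of Grauert \cite{Grauert} and, in a form specific to characteristic zero, of Keel \cite[Section 3]{Keel}. In our case this follows from a purity theorem, valid in all characteristics, which we have not found in the literature:

\begin{theorem}[cf.\ Theorem \ref{Purity}]
Let $G$ be a group space over a normal noetherian scheme which is proper outside a closed subset of the base of codimension at least two. If $G$ is a scheme, then all of its fibers are abelian varieties.
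\end{theorem}

The singularity of $S$ is essential to our construction, since over regular $\BQ$-schemes abelian schemes extend across codimension two by a theorem of Grothendieck \cite{Grothendieck}. We do not know whether there is a counterexample over a smooth complex variety. By Theorem \ref{IntroAffine}, its generic fiber could not be affine.

\section{Preliminaries}

\subsection{Group Spaces}

We call an open subset of a noetherian scheme \emph{big} if it contains all points of codimension at most one. A variety is an integral separated scheme of finite type over $\BC$. We write $e$ for the identity section of a group space and $t_a$ for the translation by a section $a$. A group space over a normal integral scheme is itself normal and integral.

\begin{theorem} \label{Known}
Let $G$ be a group space over $S$.
\begin{enumerate}[(i)]
\item If $S$ is the spectrum of a field or of a discrete valuation ring, then $G$ is a scheme \textup{(\cite[Lemma 4.2]{ArtinI}, \cite[Th\'eor\`eme 4.B]{Anantharaman})}. If in addition the generic fiber of $G$ is affine, then so is $G$ \textup{(\cite[Proposition 2.3.1]{Anantharaman})}.
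\item If $G$ is proper over $S$, then it is an abelian scheme \textup{(\cite[Theorem I.1.9]{FC})}.
\end{enumerate}
\end{theorem}

\begin{lemma} \label{Translate}
Let $G$ be a group space over a strictly henselian local ring. If some point of the special fiber has an open neighborhood which is a scheme, then the identity section is contained in an affine open subscheme of $G$.
\end{lemma}
\begin{proof}
Let $V\subset G$ be an affine open subscheme which meets the special fiber. Since $V$ is smooth over a strictly henselian ring, it has a section $a$. Then $t_a^{-1}(V)$ contains the identity section.
\end{proof}

\begin{lemma} \label{Torsion}
Let $H$ be a smooth connected commutative algebraic group of dimension $g$ over a field $k$ and let $\ell$ be a prime which is invertible in $k$. If $H$ is not an abelian variety, then $|H(k)[\ell]|\leq \ell^{2g-1}$.
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. By Chevalley's theorem, $H$ is an extension of an abelian variety of dimension $\alpha<g$ by the product of a unipotent group and a torus of dimension $\tau\leq g-\alpha$. Hence $|H(k)[\ell]|\leq\ell^{2\alpha+\tau}\leq \ell^{2g-1}$.
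\end{proof}

\subsection{Line Bundles on Abelian Schemes}

The following is a form of the translation invariance which underlies Mumford's theta groups \cite{Mumford}. It will be important that the isomorphism exists globally on the base.

\begin{lemma} \label{Invariance}
Let $A$ be an abelian scheme over a scheme $T$ and let $L$ be a line bundle on $A$ for which $e^*L$ is trivial. If $a\in A(T)$ is killed by an odd integer $n>0$, then $t_a^*L^{\otimes n}\cong L^{\otimes n}$.
\end{lemma}
\begin{proof}
For a $T$-scheme $T'$ consider the map $q\colon A(T')\to\Pic(T'),\ x\mapsto x^*L$. We have $q(0)=0$, and by the theorem of the cube (\cite[Theorem I.1.3]{FC}) the map $\beta(x,y)=q(x+y)-q(x)-q(y)$ is biadditive. Since $n$ divides $\binom n2$, we find
\begin{equation*}
0=q(na)=nq(a)+\tbinom n2\beta(a,a)=nq(a).
\end{equation*}
Thus $nq(x+a)=nq(x)+nq(a)+\beta(x,na)=nq(x)$. Now take $T'=A$ and let $x$ be the identity morphism.
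\end{proof}

\begin{definition}
Let $X$ be a smooth separated scheme of finite type and pure dimension $g$ over a field $k$ and let $M$ be a line bundle on $X$. A \emph{simple zero} of a $g$-tuple of sections of $M$ is a point of $X(\bar k)$ at which their common zero scheme is \'etale over $k$.
\end{definition}

\begin{lemma} \label{Zeros}
Let $X$ and $M$ be as above.
\begin{enumerate}[(i)]
\item Let $W$ be a finite-dimensional $k$-vector space with a linear map to $\Gamma(X,M)$. For every $r\geq 1$, the tuples with at least $r$ simple zeros form an open subset of the affine space $W^g$.
\item If $X$ is projective and $M$ is globally generated, then every $g$-tuple of sections of $M$ has at most $(M^g)$ simple zeros, where $(M^g)$ is the self-intersection number.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the universal zero scheme in $X\times W^g$, let $Z$ be the open subscheme on which the Jacobian determinant in the direction of $X$ does not vanish. It is \'etale and separated over $W^g$. The set in question is the image of the complement of the diagonals in the $r$-fold fiber power of $Z$ over $W^g$. So it is open.

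(ii) Let $W=\Gamma(X,M)$. The zero scheme of a general tuple in $W^g$ is finite of length $(M^g)$. Hence for $r>(M^g)$ the open set in (i) is empty.
\end{proof}

\subsection{Contractions}

In this subsection all algebraic spaces are of finite type over $\BC$. We will use Artin's theorem in the following form:

\begin{theorem}[{\cite[Corollary 1.15 and Theorem 3.1]{ArtinII}}] \label{Contraction}
Let $q_0\colon X_0'\to X_0$ be a proper morphism of algebraic spaces which is an isomorphism outside a closed subset $Z_0\subset X_0$. Let $Z'$ be a closed subset of an algebraic space $X'$, and fix an isomorphism between the formal completions of $X'$ along $Z'$ and of $X_0'$ along $q_0^{-1}(Z_0)$. Then there exist a proper morphism $q\colon X'\to X$ of algebraic spaces and a closed subset $Z\subset X$ such that:
\begin{enumerate}[(i)]
\item We have $q^{-1}(Z)=Z'$, and $q$ is an isomorphism over $X\smallsetminus Z$.
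\item There is an isomorphism between the formal completions of $X$ along $Z$ and of $X_0$ along $Z_0$ which identifies the completion of $q$ with that of $q_0$.
\end{enumerate}
\end{theorem}

\begin{lemma} \label{Rigidity}
Let $r\colon X'\to X$ be a proper birational morphism of integral separated algebraic spaces with $X$ normal. Let $h\colon X'\to Y$ be a morphism to a separated algebraic space which maps each closed fiber of $r$ to a point. Then $h$ factors through $r$.
\end{lemma}
\begin{proof}
The morphism $(r,h)\colon X'\to X\times Y$ is proper. Its image, with the reduced structure, is proper, quasi-finite and birational over $X$. Since $X$ is normal, this image is the graph of a morphism.
\end{proof}

\subsection{Analytification}

For a separated algebraic space $X$ of finite type over $\BC$ we denote by $X^\an$ the associated complex space, and similarly for coherent sheaves.

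\begin{lemma} \label{AnInj}
Let $P$ be a finitely generated $\BC$-algebra and $\pi\colon Z\to Y=\Spec(P)$ a separated morphism of finite type from an algebraic space. Let $Q\subset\Gamma(Z,\CO_Z)$ be a finitely generated $P$-submodule. Then for every open subset $W\subset Y^\an$ the natural map $Q^\an(W)\to\CO_{Z^\an}(\pi^{-1}(W))$ is injective.
\end{lemma}
\begin{proof}
After passing to an \'etale covering we have $Z=\Spec(C)$. Using a primary decomposition of the zero ideal of $C$ and the exactness of analytification, we reduce to the case where every zero divisor of $C$ is nilpotent. Let $\mathfrak p\subset P$ be the preimage of the nilradical of $C$. Any $h\in P\smallsetminus\mathfrak p$ acts injectively on $Q$, and hence on $Q^\an$. So a section of $Q^\an$ which vanishes where $h\neq0$ is zero, and we are free to invert $h$.

The $P_{\mathfrak p}$-module $Q_{\mathfrak p}$ has finite length. Let $\mathfrak n$ be a maximal ideal of $C_{\mathfrak p}$. By Krull's intersection theorem $\bigcap_r\mathfrak n^r=0$, so $Q_{\mathfrak p}$ injects into $C_{\mathfrak p}/\mathfrak n^r$ for large $r$. This ring is finite over $P_{\mathfrak p}$ by the Nullstellensatz. After replacing $C$ by its image in this ring and inverting some $h$, we may therefore assume that $\pi$ is finite. Then the claim holds because analytification is exact and commutes with finite pushforward.
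\end{proof}

\section{Generically Affine Group Spaces}

This section is independent of the next one. Its goal is the following result:

\begin{theorem} \label{AffineThm}
Let $G$ be a group space over a normal variety $S$. If the generic fiber of $G$ is affine, then $G$ is a scheme which is quasi-affine over $S$.
\end{theorem}

We may assume that $S=\Spec(R)$. Let $K$ be the fraction field of $R$ and let $A=\Gamma(G,\CO_G)$, so that $A\otimes_RK=\Gamma(G_K,\CO)$. We will find enough elements of $A$ by approximating the logarithm.

\begin{lemma} \label{Embedding}
There exist a big open subset $U\subset S$, a vector bundle $\CE$ on $U$ and a closed immersion of group schemes $\rho\colon G_U\to\GL(\CE)$.
\end{lemma}
\begin{proof}
By Theorem \ref{Known} (i) and a limit argument, $G$ is affine over a big open subset $U$. The regular representation of $G_U$ is the union of its coherent subrepresentations (\cite[Proposition 15.4]{LMB}). Let $\CE$ be one of them which generates the regular representation as an $\CO_U$-algebra. It is torsion-free, so after replacing $U$ by a smaller big open subset it is locally free. Its local sections are matrix coefficients of the representation $\rho$ on $\CE$. Hence $\rho$ is a closed immersion.
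\end{proof}

We fix such $U$, $\CE$ and $\rho$, and let $n$ be the rank of $\CE$.

\begin{construction}
The coefficients $c_1,\dots,c_n$ of the characteristic polynomial of $\rho-1$ are functions on $G_U$. Since $G$ is normal they lie in $A$. They define a morphism
\begin{equation*}
\pi\colon G\to Y=S\times\BA^n=\Spec(P)
\end{equation*}
which maps $e$ to the zero section. For $0<\epsilon<1$, let $W\subset Y^\an$ be the open subset on which all roots of the corresponding monic polynomial have absolute value less than $\epsilon$, and let $\Omega=\pi^{-1}(W)\subset G^\an$. On the part $\Omega_U$ of $\Omega$ over $U$, the logarithm series defines a holomorphic endomorphism $\log\rho$ of the pullback of $\CE$. By Cauchy's formula and the Cayley--Hamilton theorem there are holomorphic functions $a_0,\dots,a_{n-1}$ on $W$ such that
\begin{equation} \label{LogFormula}
\log\rho=\frac1{2\pi i}\oint_{|\zeta|=\epsilon}\log(1+\zeta)\,\bigl(\zeta-(\rho-1)\bigr)^{-1}d\zeta=\sum_{j=0}^{n-1}(a_j\circ\pi)\,(\rho-1)^j.
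\end{equation}
\end{construction}

\begin{lemma} \label{LogInLie}
For sufficiently small $\epsilon$, the map $\log\rho$ takes values in the subbundle $\Lie(G_U)\subset\End(\CE)$.
\end{lemma}
\begin{proof}
Over a finite extension of $K$, and for a suitable basis of $\CE$, some subtorus $T$ of the diagonal torus is a maximal torus of $G$. We spread this out and use the lower semicontinuity of the reductive rank (\cite[XII.1.7]{SGA3}). This gives a dense open subset $U_1\subset U$ such that for all $u\in U_1(\BC)$ each maximal torus of $G_u$ is equal to $T$ for a suitable basis of $\CE_u$. By continuity it suffices to prove the claim over $U_1$.

The torus $T$ is the common kernel of finitely many characters $\prod_j\lambda_j^{m_j}$ of the diagonal torus. On an element of $T(\BC)$ with all $|\lambda_j-1|<\epsilon$, the sums $\sum_jm_j\log\lambda_j$ lie in $2\pi i\BZ$. If $\epsilon$ is small they must vanish, so that the logarithm of this element lies in $\Lie(T)$. Now let $x\in\Omega$ lie over $u\in U_1(\BC)$. Then $\log\rho(x)$ is the sum of the logarithms of the semisimple and the unipotent part of $x$. The first lies in $\Lie(G_u)$, since the semisimple part lies in a maximal torus of the connected group $G_u$. The second lies in $\Lie(G_u)$ since the characteristic is zero.
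\end{proof}

From now on we fix such an $\epsilon$.

\begin{proposition} \label{Tangent}
For every $s\in S(\BC)$, the differentials of the elements of $A$ span the cotangent space of $G_s$ at $e(s)$.
\end{proposition}
\begin{proof}
Let $\lambda\colon\Lie(G)\to\CO_S$ be a linear form. By Lemma \ref{LogInLie}, the function $\varphi=\lambda(\log\rho)$ is defined and holomorphic on $\Omega_U$. As $\Omega$ is normal and $U$ is big, $\varphi$ extends to a holomorphic function on $\Omega$. Its fiberwise differential along $e$ is equal to $\lambda$ over $U$, and hence over $S$.

Extend $\lambda$ to a $K$-linear form on $\End(\CE_K)$, and put $m_j=\lambda((\rho-1)^j)\in A\otimes_RK$ for $0\leq j<n$. Choose a nonzero $h\in R$ such that all $hm_j$ lie in $A$. By \eqref{LogFormula}, on $\Omega$ we have
\begin{equation} \label{PhiFormula}
h\varphi=\sum_j(a_j\circ\pi)\,hm_j.
\end{equation}
Consider the finitely generated $P$-modules $M=\sum_jPm_j\subset h^{-1}A$ and $M'=M\cap A$. Let $Z\subset G$ be the zero scheme of $h$. Multiplication by $h$ gives injections
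\begin{equation*}
Q=M/M'\hookrightarrow A/hA\hookrightarrow\Gamma(Z,\CO_Z).
\end{equation*}
By \eqref{PhiFormula}, the section $\xi=\sum_jm_j\otimes a_j\in M^\an(W)$ maps to zero in $\CO_{Z^\an}(Z^\an\cap\Omega)$. So by Lemma \ref{AnInj} its image in $Q^\an(W)$ vanishes, which means that $\xi$ is a section of $(M')^\an$. Hence near $e(s)$ we can write
\begin{equation*}
\varphi=\sum_i(b_i\circ\pi)f_i
\end{equation*}
with elements $f_i\in M'\subset A$ and germs $b_i$ of holomorphic functions on $Y^\an$ at $(s,0)$. Differentiating this along $G_s$ shows that $\lambda(s)$ is a linear combination of the differentials of the $f_i$ and of $c_1,\dots,c_n$. Since $S$ is affine, every cotangent vector is of the form $\lambda(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AffineThm}]
Let $G'\subset G$ be the open subspace on which the $df$ for $f\in A$ generate $\Omega^1_{G/S}$. By Proposition \ref{Tangent} it contains the identity section. For an \'etale $R$-algebra $R'$ we have $\Gamma(G_{R'},\CO)=A\otimes_RR'$, so $G'_{R'}$ is stable under translation by $G(R')$. Every closed point of $G$ lies on such an \'etale local section. Hence $G'=G$. Thus finitely many elements of $A$ define an unramified morphism $G\to\BA^r_S$. It is separated and quasi-finite, and therefore quasi-affine by \cite[Theorem II.6.15]{Knutson}.
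\end{proof}

\section{Generically Abelian Group Spaces}

\subsection{Purity}

In this subsection there is no restriction on the characteristic.

\begin{theorem} \label{Purity}
Let $G$ be a group space over a normal noetherian scheme $S$ which is proper over a big open subset $U\subset S$. Let $s\in S$. If some point of $G_s$ has an open neighborhood in $G$ which is a scheme, then $G_s$ is an abelian variety.
\end{theorem}

The idea is to count common zeros of theta functions. If $G_s$ had few $\ell$-torsion points, then the $\ell$-torsion of the generic fiber would move the set of integral points of $G$ to many disjoint copies. We show that each copy accounts for a fixed proportion of an intersection number.

\begin{proof}
We may assume that $S=\Spec(R)$ for a strictly henselian local ring $R$ and that $s$ is the closed point. Let $K$ be the fraction field of $R$ and $g$ the relative dimension of $G$, which we may assume to be positive. By Theorem \ref{Known} (ii), $G_U$ is an abelian scheme. In particular $G$ is commutative.

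\emph{Step 1: A line bundle.} By Lemma \ref{Translate} there is an affine open subscheme $V\subset G$ containing the identity section. Choose $f_1,\dots,f_g\in\Gamma(V,\CO)$ such that the resulting morphism $f\colon V_s\to\BA^g$ is \'etale at $e(s)$. Let $D$ be the sum of the polar divisors of the $f_i$ on the normal scheme $G_U$. Its support is disjoint from $V_U$. The set where $D$ is not Cartier has closed image in $U$. This image contains no point of codimension at most one, because $G$ is regular above such points. So after replacing $U$ by a smaller big open subset, $L=\CO(D)$ is a line bundle on $G_U$. It has the sections $1,f_1,\dots,f_g$ and is trivialized over $V_U$. In particular $e^*L$ is trivial.

Let $\delta=(L_K^g)$. Choose an odd prime $\ell>\delta$ which is invertible in $R$ and put $M=L^{\otimes\ell}$. Since $D$ is effective, $M_K$ is globally generated by the theorem of the square.

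\emph{Step 2: Translating sections.} Let $K'$ be a finite separable extension of $K$ for which the group $F=G(K')[\ell]$ has order $\ell^{2g}$. The integral closure $R'$ of $R$ in $K'$ is finite over $R$. Hence it is a strictly henselian normal local ring. Let $k'$ be its residue field. By going-down, the preimage $U'\subset\Spec(R')$ of $U$ is big. Since $V_{R'}$ is normal, this gives
\begin{equation} \label{Hartogs}
\Gamma(V_{U'},M)=\Gamma(V_{U'},\CO)=\Gamma(V_{R'},\CO).
\end{equation}

As $G_U[\ell]$ is finite \'etale, every $a\in F$ extends to a section over $U'$. By Lemma \ref{Invariance} we can choose an isomorphism $\psi_a\colon t_a^*M\to M$ on $G_{U'}$. Then $\sigma\mapsto\psi_a(t_a^*\sigma)$ is an automorphism of the $R'$-module $\Gamma(G_{U'},M)$. We denote by
\begin{equation*}
\sigma^a\in\Gamma(V_{R'},\CO)
\end{equation*}
the function obtained from $\psi_a(t_a^*\sigma)$ via \eqref{Hartogs}. There is a finitely generated submodule $W\subset\Gamma(G_{U'},M)$ such that for every $a\in F$ the image of $W$ under $\sigma\mapsto\sigma^a$ contains $1,f_1^\ell,\dots,f_g^\ell$.

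\emph{Step 3: Producing zeros.} The image under $f$ of its \'etale locus is a dense open subset of $\BA^g$. For general $c_1,\dots,c_g\in k'$, it contains all $\ell^g$ solutions of the equations $x_i^\ell=c_i$. So for such $c_i$ the tuple $(f_i^\ell-c_i)_i$ has at least $\ell^g$ simple zeros on $V_{k'}$. By Lemma \ref{Zeros} (i), for each $a\in F$ the tuples $(\sigma_i)_i$ for which $(\sigma_i^a)_i$ has at least $\ell^g$ simple zeros on $V_{k'}$ therefore form a nonempty open subset of the affine space $(W\otimes_{R'}k')^g$. Since $k'$ is infinite, we can choose $\sigma_1,\dots,\sigma_g\in W$ whose reduction lies in all of these finitely many open subsets.

The zero scheme of $(\sigma^a_i)_i$ in $V_{R'}$ is \'etale over $R'$ at each of these simple zeros. As $R'$ is strictly henselian, they lift to distinct sections of its \'etale locus. Since $G$ is separated we may regard $G(R')$ as a subgroup of $G(K')$. We conclude that for each $a\in F$ the tuple $(\sigma_i)_i$ of sections of $M_{K'}$ has at least $\ell^g$ simple zeros in the coset $a+G(R')\subset G(K')$.

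\emph{Step 4: Counting.} Let $F_0=F\cap G(R')$. The number of distinct cosets $a+G(R')$ with $a\in F$ is $\ell^{2g}/|F_0|$. Hence Lemma \ref{Zeros} (ii) gives
\begin{equation*}
\frac{\ell^{2g}}{|F_0|}\cdot\ell^g\leq(M_K^g)=\ell^g\delta<\ell^{g+1}.
\end{equation*}
So $|F_0|>\ell^{2g-1}$. Since $G[\ell]$ is \'etale and separated over $R$, the group $F_0$ injects into $G_s(k')[\ell]$. By Lemma \ref{Torsion}, $G_s$ is an abelian variety.
\end{proof}

\subsection{Cones over Shimura Curves}

\begin{construction} \label{Shimura}
Let $\Lambda$ be a maximal order in an indefinite quaternion division algebra over $\BQ$, and fix an isomorphism $\Lambda\otimes\BR\cong M_2(\BR)$. The elements of $1+3\Lambda$ of reduced norm one form a torsion-free cocompact discrete subgroup $\Delta\subset\mathrm{SL}_2(\BR)$. So the quotient $B=\Delta\backslash\BH$ of the upper half plane is a smooth projective curve of genus at least two.

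For $\tau\in\BH$ consider the complex torus $\BC^2/\Lambda\binom{\tau}{1}$. The formula
\begin{equation} \label{Action}
\gamma\cdot(\tau,z)=\bigl(\gamma\tau,(c\tau+d)^{-1}z\bigr),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\end{equation}
defines an action of $\Delta$ on this family of tori. The quotient is the analytification of an abelian scheme $A\to B$ of relative dimension two, see \cite{KugaShimura}.

Let $N$ be the line bundle on $B$ with factor of automorphy $c\tau+d$. Then $N^{\otimes2}\cong\Omega^1_B$, so $N$ is ample. As the action \eqref{Action} on $z$ is by scalars, we have an isomorphism
\begin{equation} \label{Hodge}
e^*\Omega^1_{A/B}\cong N\oplus N.
\end{equation}
\end{construction}

\begin{construction} \label{Cone}
Let
\begin{equation*}
R=\bigoplus_{m\geq0}\Gamma(B,N^{\otimes m}),\qquad S=\Spec(R),\qquad\tilde S=\Spec_B\Bigl(\bigoplus_{m\geq0}N^{\otimes m}\Bigr).
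\end{equation*}
Then $S$ is a normal affine surface. We denote its vertex by $s$, and the zero section of the line bundle $\tilde S\to B$ by $E$. The natural morphism $\tilde S\to S$ is proper, maps $E$ to $s$, and restricts to an isomorphism $\tilde S\smallsetminus E\cong S\smallsetminus\{s\}$. A local generator $t$ of $N$ is a function on $\tilde S$ which locally generates the ideal of $E$.
\end{construction}

\subsection{Non-representability}

We keep the notation of these two constructions. We can now state our main result precisely:

\begin{theorem} \label{MainThm}
There exists a commutative group space $G$ over $S$ with the following properties:
\begin{enumerate}[(i)]
\item Over $S\smallsetminus\{s\}$ it is the pullback of the abelian scheme $A$.
\item The fiber $G_s$ is isomorphic to $\Ga^2$.
\item No point of $G_s$ has an open neighborhood in $G$ which is a scheme.
\item If $S'$ is a normal noetherian $S$-scheme in which the preimage of $s$ is nonempty and of codimension at least two, then $G_{S'}$ is not a scheme.
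\end{enumerate}
\end{theorem}

Part (iv) applies for example to \'etale neighborhoods of $s$, to the completion of $S$ at $s$, and to the normalization of $S$ in a finite extension of its function field. We first construct a group scheme over $\tilde S$ and then descend it to $S$.

\subsubsection*{The dilatation}

Let $\tilde G$ be the dilatation of $A\times_B\tilde S$ with center the identity section over the divisor $E$ (\cite[3.2]{BLR}, \cite[Theorem 3.2]{MRR}). It is a smooth commutative group scheme over $\tilde S$ with an affine homomorphism to $A\times_B\tilde S$ which is an isomorphism outside $E$. Locally it is obtained by adjoining the functions $y/t$, where $y$ runs through the ideal of the identity section. In particular it is separated and of finite type.

\begin{proposition} \label{FormalIso}
The formal completions of $\tilde G$ and of $\Ga^2\times\tilde S$ along the preimages of $E$ are isomorphic as formal group schemes over the completion of $\tilde S$ along $E$.
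\end{proposition}
\begin{proof}
Let $B_0\subset B$ be a sufficiently small affine open subset and $t$ a generator of $N$ over $B_0$. The part of $\tilde S$ over $B_0$ is $\tilde S_0=B_0\times\Spec(\BC[t])$. Via \eqref{Hodge}, the generator $t$ gives a basis $\omega_1,\omega_2$ of $e^*\Omega^1_{A/B}$. On an open neighborhood $A_0$ of the identity section of $A_{B_0}$, choose functions $y_1,y_2$ which cut out this section, have the differentials $\omega_1,\omega_2$ along it, and define an \'etale morphism $A_0\to\BA^2_{B_0}$.

Above $A_0$, the scheme $\tilde G$ is obtained by adjoining variables $w_1,w_2$ with $y_i=tw_i$. This part of $\tilde G$ contains the whole preimage of $E\cap\tilde S_0$. On it the $w_i$ define an \'etale morphism to $\BA^2\times\tilde S_0$ which is an isomorphism over $t=0$. Hence over $B_0$ the completion of $\tilde G$ is the formal spectrum of $\CO(B_0)[w_1,w_2][[t]]$.

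Since we are in characteristic zero, there is a unique homomorphism $x_i$ from the formal group of $A_{B_0}$ to the additive formal group with differential $\omega_i$. It is a power series in $\CO(B_0)[[y_1,y_2]]$ which is congruent to $y_i$ modulo $(y_1,y_2)^2$. Thus
\begin{equation*}
z_i=t^{-1}x_i(tw_1,tw_2)
\end{equation*}
is an element of $\CO(B_0)[w_1,w_2][[t]]$ which is congruent to $w_i$ modulo $t$. So $(z_1,z_2)$ is an isomorphism onto the completion of $\Ga^2\times\tilde S_0$. It is a homomorphism because the $x_i$ are homomorphisms and $t$ is not a zero divisor. The $x_i$, and hence the $z_i$, do not depend on the choice of the $y_i$. Multiplying $t$ by a unit of $\CO(B_0)$ multiplies the $x_i$ by the same unit and leaves the $z_i$ unchanged. Hence these isomorphisms glue.
\end{proof}

In particular the fibers of $\tilde G$ are connected, so $\tilde G$ is integral.

\subsubsection*{The contraction}

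Using Proposition \ref{FormalIso}, we apply Theorem \ref{Contraction} to $X'=\tilde G$ and the morphism $q_0\colon\BA^2\times\tilde S\to\BA^2\times S$, with $Z_0=\BA^2\times\{s\}$. We obtain an algebraic space $G$ of finite type over $\BC$, a closed subset $Z\cong\BA^2$ of $G$ and a proper surjective morphism
\begin{equation*}
q\colon\tilde G\to G.
\end{equation*}
It is an isomorphism outside $Z$, and on $q^{-1}(Z)=\tilde G_E=\BA^2\times E$ it is the first projection.

\begin{lemma} \label{Descent}
\begin{enumerate}[(i)]
\item The algebraic space $G$ is separated, normal and integral.
\item The morphism $\tilde G\to S$ factors through a smooth morphism $G\to S$ whose fiber over $s$ is $Z$.
\item The induced morphism $\tilde G\to G\times_S\tilde S$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The composite of $q$ with the diagonal of $G$ is also the composite of the diagonal of $\tilde G$ with $q\times q$, so it is universally closed. As $q$ is surjective, the diagonal of $G$ is universally closed, and hence a closed immersion. Outside $Z$ the space $G$ is smooth over $\BC$. At a closed point $z\in Z$ we have an isomorphism
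\begin{equation} \label{LocalRing}
\hat\CO_{G,z}\cong\hat\CO_{\BA^2\times S,(z,s)},
\end{equation}
and this ring is normal since $\BA^2\times S$ is normal and excellent. So $G$ is normal. It is irreducible because $\tilde G$ is.

(ii) The factorization exists by Lemma \ref{Rigidity}, and the preimage of $s$ is $Z$ as a set. It remains to check smoothness at a closed point $z\in Z$. Choose a closed point $b\in E$. The homomorphism
\begin{equation*}
\hat\CO_{S,s}=\prod_{m\geq0}\Gamma(B,N^{\otimes m})\longrightarrow\hat\CO_{B,b}[[t]]=\hat\CO_{\tilde S,b}
\end{equation*}
is injective. By Theorem \ref{Contraction} (ii), the homomorphism $\hat\CO_{G,z}\to\hat\CO_{\tilde G,(z,b)}$ arises from it by adjoining two power series variables, so it is injective as well. The $R$-algebra structures on the two sides of \eqref{LocalRing} become equal in $\hat\CO_{\tilde G,(z,b)}$. Hence \eqref{LocalRing} is an isomorphism of $R$-algebras, and $G\to S$ is smooth at $z$.

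(iii) This is a morphism between smooth algebraic spaces over $\tilde S$ which is an isomorphism on the fiber over every closed point.
\end{proof}

\subsubsection*{The group law}

\begin{proposition} \label{GroupLaw}
The group structure of $\tilde G$ descends to $G$ and makes it a commutative group space over $S$ with $G_s\cong\Ga^2$.
\end{proposition}
\begin{proof}
By Lemma \ref{Descent}, the space $G\times_SG$ is smooth over $S$ with geometrically connected fibers. So it is normal and integral, and
\begin{equation*}
\tilde G\times_{\tilde S}\tilde G=(G\times_SG)\times_S\tilde S\longrightarrow G\times_SG
\end{equation*}
is proper and birational. Its closed fibers are points, except for the fibers $\{(z,z')\}\times E$ with $z,z'\in Z$. By Proposition \ref{FormalIso}, the composite of the addition of $\tilde G$ with $q$ maps such a fiber to the point $z+z'\in Z=\BA^2$. So by Lemma \ref{Rigidity} the addition descends to a morphism $G\times_SG\to G$, which on $Z$ is the addition of $\Ga^2$. The inversion and the identity section descend in the same way. The resulting morphisms are $S$-morphisms and satisfy the axioms of a commutative group, since this is true over $S\smallsetminus\{s\}$ and all spaces involved are integral and separated.
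\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $G$ be the group space from Proposition \ref{GroupLaw}. It satisfies (i) and (ii) by construction. Thus it is proper over the big open subset $S\smallsetminus\{s\}$, while $G_s$ is not an abelian variety. So Theorem \ref{Purity} gives (iii). Applying the same theorem to $G_{S'}$ and a point of $S'$ above $s$ gives (iv).
\end{proof}

\end{document}
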